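\documentclass[journal]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the Minimum Output Entropy of\\ Fermionic Product Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravyi conjectured that a Gaussian input minimizes the output entropy of every fermionic product channel, and proved this for at most two modes. We prove the conjecture for three modes, and for any number of modes if the squares of the attenuation coefficients sum to at most $1/5$. We also show that a stabilizer input never beats the best Gaussian input. The general conjecture remains open.
\end{abstract}

\section{Fermionic channels and Gaussian inputs}

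\IEEEPARstart{G}{aussian} inputs are known to minimize the output entropy of phase-covariant bosonic Gaussian channels \cite{GHG}. The corresponding question for fermions was raised by Bravyi in 2005 \cite{Bravyi}. It concerns channels that attenuate each Majorana operator by its own factor, and its answer would give the Holevo capacity of these channels.

Let $\hat c_1,\dots,\hat c_{2n}$ be the Jordan--Wigner operators on $n$ qubits, or $n$ fermionic modes. They are pairwise anticommuting Pauli operators, and their ordered products $\hat c_S$ form a basis for the operators on the $n$ qubits. For $1\geq b_1\geq\dots\geq b_{2n}\geq0$ the \emph{fermionic product channel} is defined by
\[
\Phi(\hat c_S)=\Big(\prod_{p\in S}b_p\Big)\hat c_S .
\]
Its Holevo capacity is $C_1=n\ln2-\min_\varrho H(\Phi(\varrho))$, where $H$ is the von Neumann entropy \cite{Bravyi}. With $h$ denoting the binary entropy we put
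\begin{equation}
\varphi(t)=\ln2-h\Big(\frac{1+t}{2}\Big)=\sum_{k\geq1}\frac{t^{2k}}{2k(2k-1)}. \label{phi}
\end{equation}

\begin{example}
\label{best}The state
\[
\varrho_\ast=2^{-n}(1+\hat c_1)\prod_{j=1}^{n-1}(1-i\hat c_{2j}\hat c_{2j+1})
\]
is both a Gaussian state and a stabilizer state. The factors commute, so $\varrho_\ast$ gives equality in
\begin{equation}
n\ln2-H(\Phi(\varrho))\leq\varphi(b_1)+\sum_{j=1}^{n-1}\varphi(b_{2j}b_{2j+1}). \label{conj}
\end{equation}
\end{example}

Bravyi proved (\ref{conj}) for Gaussian inputs, and for all inputs when $n\leq2$. He conjectured that it always holds, on the basis of numerical tests for $n=3$ and $n=4$. The channel is not a tensor product of qubit channels, so the additivity theorems for qubits \cite{King,ZhenWang} do not apply to it directly. Indeed, the pairing in $\varrho_\ast$ depends on the order of all the coefficients. Salek et al.\ \cite{Salek} recently found fermionic Gaussian channels whose minimum output entropy over parity-preserving inputs can be computed exactly and is not additive.

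In this paper we shall prove the following.

\begin{theorem}
\label{main}Inequality (\ref{conj}) holds in each of these cases:
\begin{enumerate}
\item $n=3$, with arbitrary coefficients and arbitrary input.
\item The input is a stabilizer state, with arbitrary $n$ and arbitrary coefficients.
\item $\sum_pb_p^2\leq1/5$, with arbitrary $n$ and arbitrary input.
\end{enumerate}
In cases 1) and 3) the Holevo capacity therefore equals the right-hand side of (\ref{conj}).
\end{theorem}

The three cases are proved in Sections \ref{three}, \ref{stab} and \ref{weak}. We do not settle the conjecture for general inputs and general coefficients when $n\geq4$.

\section{Varying one coefficient}

Let $V$ be a Euclidean space of even dimension $N$. Its Clifford algebra is generated by Hermitian operators $c(v)$, linear in $v\in V$, with $c(v)^2=|v|^2$. For an orthonormal basis $e_1,\dots,e_N$ we write $c_p=c(e_p)$, and $c_S$ for the ordered products. The normalized trace is denoted by $\tau$.

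\begin{definition}
An \emph{even state} is an operator $\rho\geq0$ with $\tau(\rho)=1$ that is a linear combination of products of even length. Its \emph{information} is $I(\rho)=\tau(\rho\ln\rho)$.
\end{definition}

For $x\in[0,1]^N$ let $\Phi_x$ multiply $c_S$ by $\prod_{p\in S}x_p$. This map applies the automorphisms $c_p\mapsto-c_p$ independently with probabilities $(1-x_p)/2$. It depends only on the operator $X=\operatorname{diag}(x)$ on $V$, so we may rotate basis vectors that have the same coefficient. For a subspace $R$, the marginal $\rho_R$ is obtained by using the coefficient $1$ on $R$ and $0$ on $R^\perp$.

We shall work with the inequality
\begin{equation}
I(\Phi_x\rho)\leq F(x)=\sum_{j=1}^{N/2}\varphi(x_{2j-1}x_{2j}) \label{even}
\end{equation}
for even states $\rho$ and $x_1\geq\dots\geq x_N$. It contains (\ref{conj}) by a standard embedding \cite{Knill,Bravyi}. Take $N=2n+2$ and $x=(1,b_1,\dots,b_{2n},0)$. The map $\hat c_p\mapsto ic_1c_{p+1}$ extends to an isomorphism onto the even algebra of $c_1,\dots,c_{N-1}$. If $\rho$ is the image of $2^n\varrho$, then $I(\Phi_x\rho)=n\ln2-H(\Phi(\varrho))$, and (\ref{even}) becomes (\ref{conj}).

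The first lemma is the argument used for Gaussian states in \cite{Bravyi}.

\begin{lemma}
\label{horn}Let $x_1\geq\dots\geq x_N$, let $\Gamma$ be a real antisymmetric matrix of norm at most $1$, and let $\pm i\lambda_j$ with $\lambda_j\geq0$ be the eigenvalues of $X\Gamma X$. Then
\[
\sum_j\lambda_j^r\leq\sum_j(x_{2j-1}x_{2j})^r\quad\text{for all }r>0.
\]
\end{lemma}

\begin{IEEEproof}
Order the $\lambda_j$ decreasingly. Horn's inequality for products of singular values gives $\lambda_1\cdots\lambda_k\leq x_1\cdots x_{2k}$ for every $k$. Such weak logarithmic majorization implies the claim \cite{MO}.
\end{IEEEproof}

Next we show that, as a function of one coefficient, the information is a mixture of divergences between two-point distributions. A representation of this kind also follows from the integral formulas in \cite{Frenkel,HT}, but we give a direct proof.

\begin{lemma}
\label{mix}Fix $\rho$ and all coefficients except $x_p=t$, and write $I(t)=I(\Phi_x\rho)$. There is a probability measure $\mu$ on $[0,1]$ such that
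\[
I(t)=I(0)+\int\varphi(tz)\,d\mu(z).
\]
\end{lemma}

\begin{IEEEproof}
We have $\Phi_x\rho=\sigma+t\Delta$. The automorphism $c_p\mapsto-c_p$ replaces $t$ by $-t$, so $\sigma\pm\Delta\geq0$ and $I$ extends to an even function on $[-1,1]$. We restrict all operators to the support of $\sigma$ and use the inner product $\tau(Y^\ast Z)$. For $0\leq r\leq1$ put
\begin{align*}
J_r(Y)&=r\sigma Y+(1-r)Y\sigma,\\
D_r(Y)&=r\Delta Y+(1-r)Y\Delta .
\end{align*}
Since $(\ln a-\ln b)/(a-b)=\int_0^1(ra+(1-r)b)^{-1}dr$, the usual formula for the second derivative of the entropy reads
\[
I''(t)=\int_0^1\langle\Delta,(J_r+tD_r)^{-1}\Delta\rangle\,dr,\quad|t|<1.
\]
We have $J_r\pm D_r\geq0$, so $T_r=J_r^{-1/2}D_rJ_r^{-1/2}$ is a self-adjoint contraction. The vector $\Omega_r=J_r^{1/2}(1)$ has norm $1$, and $\Delta=D_r(1)=J_r^{1/2}T_r\Omega_r$. The integrand is therefore
\[
\langle\Omega_r,T_r^2(1+tT_r)^{-1}\Omega_r\rangle .
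\]
Let $\mu$ be the spectral measure of $|T_r|$ at $\Omega_r$, averaged over $r$. Averaging over $\pm t$ gives
\[
I''(t)=\int\frac{z^2}{1-t^2z^2}\,d\mu(z)=\frac{d^2}{dt^2}\int\varphi(tz)\,d\mu(z).
\]
As $I'(0)=0$, the result follows by integration and continuity.
\end{IEEEproof}

The next lemma is a relative of Mrs.\ Gerber's lemma \cite{WZ}.

\begin{lemma}
\label{push}For $0\leq y\leq1$, the function $g(t)=I(t)-\varphi(ty)$ attains its maximum over any closed subinterval of $[0,1]$ at an end point. It is nonincreasing if $y=1$ and nondecreasing if $y=0$.
\end{lemma}

\begin{IEEEproof}
By (\ref{phi}) and Lemma \ref{mix},
\[
g'(t)=\sum_{k\geq1}\frac{\mu_{2k}-y^{2k}}{2k-1}\,t^{2k-1},
\]
where $\mu_{2k}$ are the moments of $\mu$. This proves the statements for $y=0$ and $y=1$. If no coefficient is positive, $g$ is nonincreasing. Otherwise let $k_0$ be the index of the first positive coefficient. Since $\mu_{2k}^{1/k}$ is nondecreasing in $k$, all later coefficients are positive. Hence $g'(t)/t^{2k_0-1}$ is nondecreasing, and $g'$ can only change sign from negative to positive.
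\end{IEEEproof}

Suppose that we want to prove a bound $I(\Phi_x\rho)\leq B(x)$ in which $x_p$ occurs only in one term $\varphi(x_py)$. By Lemma \ref{push} it suffices to prove the same formula with $x_p$ replaced by the two end points of an interval containing it. We call this \emph{pushing} $x_p$ with \emph{partner} $y$. If the term is $\varphi(x_p)$ we may simply lower $x_p$, and if $x_p$ does not occur in $B$ we may raise it.

\section{Three modes\label{three}}

By concavity of the entropy we may assume that $\varrho$ is pure. Its image $\rho$ is then $8$ times a projection. The operator $P=c_1\cdots c_8$ is a Hermitian unitary that commutes with all even operators, and $\rho(1+P)$ is $16$ times a minimal projection. We call an even state of this form \emph{pure}. Since $x_8=0$, the states $\rho$ and $\rho(1+P)$ have the same output. Case 1) of Theorem \ref{main} is thus the case $(a,a')=(1,1)$ of the following statement, because an even state has marginal $1$ on every line.

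\begin{proposition}
Let $\rho$ be a pure even state on an $8$-dimensional space $R\oplus T\oplus R'$. Assume that $\rho_R=\rho_{R'}=1$ and that the dimensions $a$ of $R$ and $a'$ of $R'$ lie in $\{1,2,3\}$. Let the coefficients be $1$ on $R$, $0$ on $R'$, and $y_1\geq\dots\geq y_m$ on $T$, where $m=8-a-a'$. Then the information of the output is at most
\[
\begin{array}{ll}
\varphi(y_1)+\varphi(y_2y_3)+\varphi(y_4y_5)&\text{if }a+a'=2,\\[3pt]
\sum_{i\leq a}\varphi(y_i)+\varphi(y_{a+1}y_{a+2})&\text{if }a+a'=3,\\[3pt]
\sum_{i\leq4-a'}\varphi(y_i)&\text{if }a+a'\geq4.
\end{array}
\]
\end{proposition}

\begin{IEEEproof}
Call a unit vector $u\in T$ \emph{free of} $R$ if $\rho_{R\oplus\mathbb{R}u}=1$. This imposes one real linear condition on $u$ for each odd subset of a basis of $R$, which makes $a$ conditions when $a\leq2$. The same holds for $R'$. A vector that is free of $R$ and has coefficient $1$ can be moved from $T$ to $R$. A vector that is free of $R'$ and has coefficient $0$ can be moved to $R'$. We use downward induction on $a+a'$.

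\emph{The case $a+a'\geq4$.} Put $r=4-a'$, so that $1\leq r<m$. Lowering the first $r$ coefficients and raising the others, we may assume that all of them equal some $s$. The claimed bound is then $r\varphi(s)$, and any orthonormal basis of $T$ may be used.

If $a\leq2$ then $m>a$. We take the last basis vector free of $R$ and raise its coefficient to $1$. The case $(a+1,a')$ gives the bound $r\varphi(s)$. If $a=3$ and $a'\leq2$ then $m>a'$. We take the first basis vector free of $R'$ and lower its coefficient to $0$. The required bound becomes $(r-1)\varphi(s)$, which is the case $(3,a'+1)$.

It remains to treat $a=a'=3$, where $m=2$ and $r=1$. The even algebras of $R'$ and of $R\oplus T$ commute and are full matrix algebras of orders $2$ and $4$. They identify the $8$-dimensional eigenspace of $P$ that carries $\rho$ with $\mathbb{C}^2\otimes\mathbb{C}^4$. The state is pure and its marginal on $\mathbb{C}^2$ is maximally mixed. By the Schmidt decomposition, $\rho_{R\oplus T}$ has the eigenvalues $2,2,0,0$. Thus $\rho_{R\oplus T}=1+A$ with $\Vert A\Vert=1$.

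Since $\rho_R=1$, we can write $A=A_1+A_2$, where $A_k$ has degree $k$ in the two generators of $T$. Changing the sign of both generators shows that $\Vert A_1-A_2\Vert=1$. The output is $1+sY$ with
\[
Y=A_1+sA_2=\frac{1+s}{2}(A_1+A_2)+\frac{1-s}{2}(A_1-A_2).
\]
Hence $\Vert Y\Vert\leq1$ and $\tau(Y)=0$. Among distributions on $[-1,1]$ with mean $0$, the expectation of the convex function $(1+sz)\ln(1+sz)$ is largest for the distribution on the two end points. Therefore $I(1+sY)\leq\varphi(s)$.

\emph{The case $a+a'=3$.} Here $m=5$. Put $s=y_{a+1}$ and $t=y_{a+2}$. Lower the first $a$ coefficients to $s$ and raise the last $a'$ coefficients to $t$. Rotate the first $a+1$ basis vectors so that the last of them is free of $R$, and push its coefficient over $[t,1]$ with partner $t$. At $1$ the required bound is $a\varphi(s)+\varphi(t)$, which is the case $(a+1,a')$. At $t$ we lower the first $a$ coefficients again, and all five become equal to $t$.

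The bound is now $a\varphi(t)+\varphi(t^2)$. Since $5>a+a'$, we can choose basis vector number $a+1$ free of both $R$ and $R'$. Push its coefficient over $[0,1]$ with partner $t$. At $1$ we need the bound $(a+1)\varphi(t)$ and at $0$ we need $a\varphi(t)$. These are the cases $(a+1,a')$ and $(a,a'+1)$.

\emph{The case $a=a'=1$.} Here $m=6$, and we proceed in four steps.

(i) Lower $y_1$ to $y_2$. Rotate the first two vectors so that the second is free of $R$, and push its coefficient over $[y_3,1]$ with partner $y_3$. At $1$ the required bound is $\varphi(y_2)+\varphi(y_3)+\varphi(y_4y_5)$, which is the case $(2,1)$. At $y_3$ we lower the first coefficient again. So we may assume $y_1=y_2=y_3=s$.

(ii) Raise $y_6$ to $y_5$. Rotate the last two vectors so that the fifth is free of $R'$, and push its coefficient over $[0,y_4]$ with partner $y_4$. At $0$ the required bound is $\varphi(s)+\varphi(s^2)$, which is the case $(1,2)$. At $y_4$ we raise the last coefficient again. So we may assume $y_4=y_5=y_6=t$.

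(iii) Rotate the first three vectors so that the third is free of $R$, and push its coefficient over $[t,1]$ with partner $s$. At $1$ the required bound is $2\varphi(s)+\varphi(t^2)$, which is the case $(2,1)$. At $t$ the coefficients are $(s,s,t,t,t,t)$, and step (i) makes them all equal to $t$.

(iv) Choose the second vector free of both $R$ and $R'$, and push its coefficient over $[0,1]$ with partner $t$. At $1$ we need $2\varphi(t)+\varphi(t^2)$ and at $0$ we need $\varphi(t)+\varphi(t^2)$. These are the cases $(2,1)$ and $(1,2)$.
\end{IEEEproof}

\section{Stabilizer states\label{stab}}

We identify subsets of $\{1,\dots,N\}$ with binary words. Every Pauli operator is a product $\hat c_S$ up to a phase. Hence a stabilizer state is mapped to a linear combination of the $c_z$, where $z$ runs through a binary linear code $C$ whose words have even weight. Two even products commute exactly when their words are orthogonal, so $C$ is self-orthogonal. Case 2) of Theorem \ref{main} is therefore a consequence of the next result.

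\begin{proposition}
\label{code}Inequality (\ref{even}) holds for every even state in the span of $\{c_z:z\in C\}$, where $C$ is a self-orthogonal binary linear code.
\end{proposition}

\begin{IEEEproof}
The \emph{start} and the \emph{end} of a nonzero word are its first and last nonzero positions. Choose a basis $z_1,\dots,z_k$ of $C$ with distinct starts $s_i$ and distinct ends $t_i$. This is a trellis-oriented basis in the sense of Forney \cite{Forney}. Any basis minimizing $\sum_i(t_i-s_i)$ will do, because two words with a common start or end allow the longer one to be replaced by their sum.

No position is both a start and an end. Indeed, $t_j=s_i$ would give $z_i\cdot z_j=1$, also when $i=j$. Thus the pairs $\{s_i,t_i\}$ are disjoint. We shall prove that
\begin{equation}
I(\Phi_x\rho)\leq\sum_{i=1}^k\varphi(x_{s_i}x_{t_i}). \label{pairs}
\end{equation}
This suffices. Lemma \ref{horn}, applied to the matrix with entries $\pm1$ at the pairs $(s_i,t_i)$ and $(t_i,s_i)$, shows together with (\ref{phi}) that the right-hand side is at most $F(x)$.

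Push each $x_{s_i}$ over $[0,1]$ with partner $x_{t_i}$. We are left with the following situation. For some set $J$ the coefficient at $s_i$ is $1$ if $i\in J$ and $0$ otherwise. The other coefficients are unchanged, and we must prove the bound $\sum_{i\in J}\varphi(x_{t_i})$.

Only the words that vanish at $s_i$ for all $i\notin J$ survive in the output. Let $d_l$ be the dimension of the space of such words that are supported on $\{1,\dots,l\}$. Because the ends are distinct, a word of $C$ with this support lies in the span of the $z_i$ with $t_i\leq l$. Because the starts are distinct, it is then determined by its values at the corresponding $s_i$. Hence
\begin{equation}
d_l\leq\#\{i\in J:t_i\leq l\}. \label{dim}
\end{equation}

Now set the coefficients at the positions that are not starts to zero, one at a time, from the last to the first. Every nonzero word of $C$ ends at some $t_i$, which is not a start. So when position $l$ is reached, all surviving words are supported on $\{1,\dots,l\}$, and at the end the state is $1$. If $d_l=d_{l-1}$ the state does not depend on $x_l$. Otherwise $d_l=d_{l-1}+1$, and by Lemma \ref{push} the information drops by at most $\varphi(x_l)$. The initial information is therefore at most
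\[
\sum_l(d_l-d_{l-1})\varphi(x_l)=\sum_ld_l\big(\varphi(x_l)-\varphi(x_{l+1})\big),
\]
where the $x_l$ are the original decreasing coefficients and $x_{N+1}=0$. By (\ref{dim}) this is at most $\sum_{i\in J}\varphi(x_{t_i})$.
\end{IEEEproof}

\section{Weak signals\label{weak}}

In this section we compare the output with the Gaussian state that has the same second moments. The difference will be bounded by the slack in Lemma \ref{horn}. The bound must vanish with that slack, also when coefficients coincide or nearly coincide.

Let $\theta_1,\dots,\theta_N$ generate the real exterior algebra of $V$, in which the products $\theta_S$ are orthonormal. Let $\partial_v$ be the adjoint of left multiplication by the vector $v$. It is a graded derivation, and we write $\partial_p$ for $v=\theta_p$. The \emph{symbol} of an even state is
\[
\chi=\sum_{|S|\text{ even}}(-i)^{|S|/2}\tau(\rho c_S)\,\theta_S .
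\]
The symbol map is an isometry for the norm $\tau(Y^\ast Y)^{1/2}$. It turns $\Phi_x$ into the algebra homomorphism $X$ given by $\theta_p\mapsto x_p\theta_p$. The quadratic part of $\chi$ is $Q=\sum_{p<q}\Gamma_{pq}\theta_p\theta_q$, where $\Gamma$ is real and antisymmetric. Put
\[
\delta(v)=|v|^2-|\Gamma v|^2,\qquad E_v=\partial_v\chi-(\partial_vQ)\chi .
\]
The element $E_v$ measures the failure of Wick's formula. It only has terms of odd degree at least $3$, and we denote its coefficients by $E_v(S)$.

\begin{lemma}
\label{bessel}For every $v$ and every set $S$ of even size,
\[
\sum_{q\notin S}E_v(S\cup\{q\})^2\leq\delta(v).
\]
In particular $\Vert\Gamma\Vert\leq1$.
\end{lemma}

\begin{IEEEproof}
For $|U|=2k-1$ the operator $h_U=(-i)^{k-1}c_U$ is a Hermitian unitary, and
\[
\tau(\rho\,c(v)h_U)=i\langle\partial_v\chi,\theta_U\rangle+\langle v\chi,\theta_U\rangle .
\]
Let $w=\partial_vQ=\Gamma^{T}v$ and $Y=ic(v)-c(w)$. For the positive semidefinite real inner product $(Y,Z)=\operatorname{Re}\tau(\rho Y^\ast Z)$ we get $E_v(U)=(Y,h_U)$ and
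\[
(Y,Y)=|v|^2+|w|^2-2v^T\Gamma w=\delta(v).
\]
The operators $h_{S\cup\{q\}}$ with $q\notin S$ anticommute, so they are orthonormal for this inner product. The claim is Bessel's inequality.
\end{IEEEproof}

Case 3) of Theorem \ref{main} follows from the next result.

\begin{proposition}
\label{small}Inequality (\ref{even}) holds for every even state if $\sum_{p\geq2}x_p^2\leq1/5$.
\end{proposition}

\begin{IEEEproof}
Put $\kappa=1/5$ and $\beta_p=x_p^2$. Let $\pm i\lambda_j$ be the eigenvalues of $X\Gamma X$. By Lemma \ref{horn},
\[
\sum_j\lambda_j\leq x_2+\frac{\kappa-x_2^2}{2}\leq\sqrt\kappa .
\]
In a suitable orthonormal basis,
\[
e^{XQ}=\prod_j(1+\lambda_j\theta'_{2j-1}\theta'_{2j}).
\]
This has two consequences. First, multiplication by $e^{XQ}$ has norm at most $e^{\sqrt\kappa}$. Second, $e^{XQ}$ is the symbol of a state $\gamma=\prod_j(1-i\lambda_jc'_{2j-1}c'_{2j})$ that satisfies $\gamma\geq1-\sqrt\kappa$ and $I(\gamma)=\sum_j\varphi(\lambda_j)$.

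Define
\[
d=\sum_j\beta_{2j-1}\beta_{2j}-\sum_{p<q}\beta_p\beta_q\Gamma_{pq}^2 .
\]
The last sum equals $\sum_j\lambda_j^2$. Keeping the first term of (\ref{phi}) and applying Lemma \ref{horn} to the others gives
\begin{equation}
F(x)-I(\gamma)\geq d/2\geq0. \label{slack}
\end{equation}

Let $\omega=\Phi_x\rho$. The operator $\ln\gamma$ has degree at most $2$, and $\omega$ and $\gamma$ have the same second moments. Bounding relative entropy by the $\chi^2$-divergence, we obtain
\begin{align*}
I(\omega)-I(\gamma)&=\tau(\omega(\ln\omega-\ln\gamma))\\
&\leq\tau((\omega-\gamma)^2\gamma^{-1})\leq\frac{\Vert X(\chi-e^Q)\Vert^2}{1-\sqrt\kappa}.
\end{align*}
Put $G=\chi e^{-Q}-1$, so that $\chi-e^Q=Ge^Q$ and $G$ has no terms of degree less than $4$. Then
\begin{equation}
I(\omega)-I(\gamma)\leq\frac{e^{2\sqrt\kappa}}{1-\sqrt\kappa}\,\Vert XG\Vert^2. \label{chi}
\end{equation}

It remains to bound $\Vert XG\Vert^2$ by a multiple of $d$. Let $X_\ast$ be the homomorphism with coefficients $(0,0,x_3,\dots,x_N)$, and put
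\[
W(v,w)=\Vert X_\ast\partial_w\partial_vG\Vert^2 .
\]
This is symmetric in $v$ and $w$ and vanishes for $v=w$. Separating the two smallest indices of each term of $G$ gives
\begin{equation}
\Vert XG\Vert^2\leq\sum_{p<q}\beta_p\beta_qW(e_p,e_q). \label{split}
\end{equation}

We claim that
\begin{equation}
\sum_{q=1}^NW(v,e_q)\leq K\delta(v) \label{row}
\end{equation}
with $K=e^\kappa(1+\kappa)^2(\cosh\kappa-1)$. To see this, note that $\partial_vG=E_ve^{-Q}$, so
\[
\partial_q\partial_vG=(\partial_qE_v+E_v\,\partial_qQ)\,e^{-Q}.
\]
Lemma \ref{horn}, applied to $(x_3,\dots,x_N)$, shows as above that multiplication by $e^{-X_\ast Q}$ has norm at most $e^{\kappa/2}$. The sum of $\prod_{p\in S}\beta_p$ over the nonempty even subsets $S$ of $\{3,\dots,N\}$ is at most $\cosh\kappa-1$. Hence Lemma \ref{bessel} gives
\begin{align*}
\sum_q\Vert X_\ast\partial_qE_v\Vert^2&\leq(\cosh\kappa-1)\,\delta(v),\\
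\Vert X_\ast E_v\Vert^2&\leq\kappa(\cosh\kappa-1)\,\delta(v),
\end{align*}
where the second line separates one index $q$ from each term and uses $\beta_q\leq\kappa$. Moreover $\sum_q\Vert X_\ast\partial_qQ\Vert^2\leq\kappa$, since $\Vert\Gamma\Vert\leq1$. The norm of multiplication by a vector equals its length, so Minkowski's inequality yields (\ref{row}).

Finally write $\beta_p=\sum_{l\geq p}\alpha_l$ with $\alpha_l\geq0$. Put $r_{lm}=\min(l,m)$, except that $r_{ll}=l-1$ for odd $l$. Then $r_{lm}$ is the number of $p\leq l$ whose partner in the pairing $\{1,2\},\{3,4\},\dots$ is at most $m$. Consequently
\[
d=\frac12\sum_{l,m}\alpha_l\alpha_md_{lm},\qquad d_{lm}=r_{lm}-\sum_{p\leq l,\,q\leq m}\Gamma_{pq}^2 .
\]
In the same way the right-hand side of (\ref{split}) equals
\[
\frac12\sum_{l,m}\alpha_l\alpha_mW_{lm},\qquad W_{lm}=\sum_{p\leq l,\,q\leq m}W(e_p,e_q).
\]
We show that $W_{lm}\leq2Kd_{lm}$, and by symmetry we may take $l\leq m$. If $r_{lm}=l$, then (\ref{row}) gives
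\[
W_{lm}\leq K\sum_{p\leq l}\delta(e_p)\leq Kd_{lm}.
\]
If $l=m$ is odd, the leading $l\times l$ block $\Gamma_l$ of $\Gamma$ is antisymmetric of odd order and so has a kernel. Choose an orthonormal basis $v_1,\dots,v_l$ of the span of $e_1,\dots,e_l$ with $\Gamma_lv_l=0$. The sum $W_{ll}$ does not depend on this choice of basis, and $W(v_l,v_l)=0$. Hence
\begin{align*}
W_{ll}&\leq2\sum_{p<l}\sum_{q\leq l}W(v_p,v_q)\leq2K\sum_{p<l}\delta(v_p)\\
&\leq2K\Big(l-1-\sum_{p\leq l}|\Gamma_lv_p|^2\Big)=2Kd_{ll}.
\end{align*}

We have proved that $\Vert XG\Vert^2\leq2Kd$. For $\kappa=1/5$ we have $K<0.036$, $e^{2\sqrt\kappa}<2.45$ and $1-\sqrt\kappa>0.55$. Thus (\ref{chi}) gives $I(\omega)-I(\gamma)\leq d/3$, and (\ref{slack}) gives $I(\omega)\leq F(x)-d/6$.
\end{IEEEproof}

\section{Examples}

We close with three applications and indicate where the method stops.

\subsection{The attenuator on three modes}

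Equal coefficients $b_p=b$ describe modes that are mixed with a maximally mixed environment on beam splitters of transmissivity $b^2$. For $n=3$, Theorem \ref{main} gives
\[
C_1=\varphi(b)+2\varphi(b^2)\quad\text{for all }0\leq b\leq1.
\]
The capacity is attained by the eight orthogonal states obtained by changing signs in the factors of $\varrho_\ast$.

\subsection{Geometrically decreasing coefficients}

Let $b_p=q^p$ with $0\leq q\leq1/\sqrt6$. Then $\sum_pb_p^2\leq q^2/(1-q^2)\leq1/5$, so for every $n$
\[
C_1=\varphi(q)+\sum_{j=1}^{n-1}\varphi(q^{4j+1}).
\]

\subsection{Syndromes of self-dual codes}

Let $C$ be a binary self-dual code of length $N$. Suppose that the positions are flipped independently with probabilities $\pi_1\leq\dots\leq\pi_N\leq1/2$. Take an even stabilizer state with code $C$ and put $x_p=1-2\pi_p$. The output is a mixture of orthogonal pure states labeled by the syndrome, so its information is $(N/2)\ln2$ minus the entropy of the syndrome. By Proposition \ref{code} this entropy is at least
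\[
\sum_{j=1}^{N/2}h(\pi_{2j-1}+\pi_{2j}-2\pi_{2j-1}\pi_{2j}).
\]
Equality holds for the direct sum of repetition codes on consecutive pairs. This purely classical inequality holds for every self-dual code and every assignment of the error probabilities to its positions.

\subsection{Four or more modes}

A vector that is free of an $a$-dimensional subspace must satisfy $2^{a-1}$ linear conditions. For $n=4$ the procedure of Section \ref{three} reaches configurations with $\dim T=3$ in which $R$ and $R'$ both have dimension at least $3$. Counting dimensions then no longer provides a free vector. For $n\geq4$, $\sum_pb_p^2>1/5$ and general inputs, inequality (\ref{conj}) is not proved here.

\end{document}
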